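\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\Sq}{\mathrm{Sq}}

\title{Local hyperbolicity of suspensions from homology alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55Q52; Secondary 55P35, 55P40, 20C30}
\keywords{Local hyperbolicity, suspensions, symmetric groups}

\begin{document}

\begin{abstract}
We prove that, at every prime $p$, the suspension of a connected finite complex $X$ is $\Z/p$-hyperbolic as soon as $\rH_*(X;\F)$ has dimension at least two. Together with work of Burklund and Senger, this determines which finite suspensions are $p$-hyperbolic, answering a question of Huang and Wu. We also prove that if $X$ has finite type, and $p^r$ is the least order of a $p$-primary cyclic summand of its homology, then $\Sigma X$ is $\Z/p^r$-hyperbolic, and we find the exact growth rate. Unlike Boyde's homological criterion, this needs no map from a Moore space, and it holds at the prime $2$.
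\end{abstract}

\maketitle

\section{Introduction}

The rational homotopy groups of a simply connected finite complex either have finite total dimension or grow exponentially \cite[Chapter 33]{FHT}. Huang and Wu \cite{HW} proposed measuring the torsion in the same way. Fix a prime $p$, and write $\dim_{\Z/p^t}(G)$ for the number of $\Z/p^t$-summands in an abelian group $G$. The following terminology comes from \cite{HW,Boy}.

\begin{definition}
For a simply connected space $Y$ and a set $S$ of positive integers, let
$$a_m(Y;S)=\sum_{t\in S}\sum_{i\le m}\dim_{\Z/p^t}\pi_i(Y),\qquad \gamma(Y;S)=\liminf_m\frac{\ln a_m(Y;S)}{m}.$$
The space $Y$ is \emph{$p$-hyperbolic concentrated in $S$} if $\gamma(Y;S)>0$. For $S=\{s\}$ this is called \emph{$\Z/p^s$-hyperbolicity}, and for $S=\mathbb N$ it is called \emph{$p$-hyperbolicity}.
\end{definition}

Huang and Wu asked whether a simply connected finite suspension must be $p$-hyperbolic if its homotopy groups have infinitely many $p$-torsion summands \cite[Question 1.4(2)]{HW}. Spheres are not, by a theorem of Burklund and Senger \cite{BS}. On the positive side, for $n\ge3$ the Moore space $P^n(p^r)=S^{n-1}\cup_{p^r}e^n$ is $\Z/p^s$-hyperbolic for $s=r,r+1$ \cite{HW}, for $s=1$ \cite{ZP}, and for the values in between \cite[Theorem 1.3]{Boy}.

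The known criteria for more general suspensions need homotopical input. This may be a map from a Moore space which is injective on homology \cite{Boy}, a map from a wedge of spheres which is surjective on $K$-theory \cite{BoyK} (both for odd $p$), or specified retracts in a decomposition of the loop space \cite{HW}. Other results apply after discarding finitely many primes \cite{HT,Hua,BCHST}. Our first theorem applies to every finite suspension at every prime.

\begin{definition}
The \emph{least exponent} of an abelian group $G$ is the least $r\ge1$ such that $G$ has a $\Z/p^r$-summand, if there is one.
\end{definition}

\begin{theorem}\label{Finite}
Let $p$ be any prime, and let $X$ be a connected finite $CW$-complex with $\dim\rH_*(X;\F)\ge2$.
\begin{enumerate}
\item $\Sigma X$ is $\Z/p$-hyperbolic.
\item If $H_*(X;\Z)$ has $p$-torsion, with least exponent $r$, then $\Sigma X$ is $\Z/p^r$-hyperbolic. If $p^r\ne2$, then it is also $\Z/p^{r+1}$-hyperbolic.
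\item If $H_*(X;\Z)$ has no $p$-torsion, then $\Sigma X$ is $\Z/p^s$-hyperbolic for all sufficiently large $s$.
\end{enumerate}
\end{theorem}

For $p\ge5$ no exponent above $r+1$ can be added to (2), since $p^{r+1}$ annihilates $\pi_*(P^n(p^r))$ \cite{NeiExp}. Part (3) is a quantitative form of the absence of a homotopy exponent for torsion-free suspensions, which goes back to Selick \cite{Sel}.

For a connected complex $X$ of finite type with $\rH_*(X;\F)\neq0$, set
$$\varphi(X)=\inf\Big\{x>0 \ \Big|\ \sum_i\dim\rH_i(X;\F)\,x^{-i}\le1\Big\}\in[1,\infty].$$
This is the exponential growth rate of the tensor algebra $H_*(\Omega\Sigma X;\F)$. It exceeds $1$ exactly when $\dim\rH_*(X;\F)\ge2$. Burklund and Senger \cite[Appendix A]{BS} show that, for $Y$ simply connected of finite type, the $p$-rank of $\pi_m(Y)$ is at most $\exp(O(\ln^3m))\sum_{i<m}\dim H_i(\Omega Y;\F)$. Hence
\begin{equation}\label{upper}
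\limsup_m\frac{\ln a_m(\Sigma X;\mathbb N)}{m}\le\ln\varphi(X).
\end{equation}
It follows that $p$-local spheres are the only exceptions in Huang and Wu's question:

\begin{corollary}
For any prime $p$ and any connected finite $CW$-complex $X$, the following are equivalent:
\begin{enumerate}
\item $\Sigma X$ is $p$-hyperbolic.
\item $\Sigma X$ is $\Z/p$-hyperbolic.
\item $\dim\rH_*(X;\F)\ge2$. \qed
\end{enumerate}
\end{corollary}

Our second theorem allows infinite complexes. It shows that summands of a single order, which can be read off from homology, already attain the bound \eqref{upper}.

\begin{theorem}\label{Homology}
Let $p$ be any prime, and let $X$ be a connected $CW$-complex with finite skeleta. If $\bigoplus_{i\le n}H_i(X;\Z)$ has least exponent $r$ for some $n$, then $\Sigma X$ is $\Z/p^r$-hyperbolic. If $r$ is the least exponent of the whole of $H_*(X;\Z)$, then
$$\lim_m\frac{\ln a_m(\Sigma X;\{r\})}{m}=\ln\varphi(X).$$
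\end{theorem}

By comparison, Iriye's lower bound \cite{Iri} gives this rate as a limit superior for the number of all cyclic summands, including the infinite ones. We deduce Theorem \ref{Homology} from a criterion which is not confined to suspensions.

\begin{theorem}\label{Maps}
Let $p$ be any prime, let $A$ be a connected finite $CW$-complex such that $H_*(A;\Z)$ has least exponent $r$, and let $1\le s\le r$. Let $\mu:\Sigma A\to Y$ be a map to a simply connected $CW$-complex. Suppose that either
\begin{enumerate}
\item $\Omega\mu$ is injective on homology with $\Z/p^s$-coefficients, or
\item $Y$ is the suspension of a connected complex, and $\mu$ is injective on homology with $\Z/p^s$-coefficients.
\end{enumerate}
Then $\gamma(Y;\{s,\dots,r\})\ge\ln\varphi(A)>0$.
\end{theorem}

Taking $p$ odd and $A=P^n(p^r)$ recovers Boyde's criteria \cite[Theorems 1.5 and 1.6]{Boy}, which were made quantitative by Boyde and Huang \cite{BH}. Boyde's theorem on Moore spaces can also be extended and sharpened.

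\begin{theorem}\label{Moore}
Let $p^r\ne2$, let $n\ge2$, and let $\varphi$ be the positive root of $x^n=x+1$. Let $X$ be a connected $CW$-complex, and suppose that some map $P^{n+1}(p^r)\to\Sigma X$ has a stable left inverse. Then $\gamma(\Sigma X;\{s\})\ge\ln\varphi$ for every $1\le s\le r$. Moreover, for every such $s$,
$$\lim_m\frac{\ln a_m(P^{n+1}(p^r);\{s\})}{m}=\ln\varphi.$$
\end{theorem}

For $s=r$ and $p$ odd, this limit follows from \cite{BH,BS}. We do not know whether the exponents $1<s<r$ can always be added to Theorem \ref{Finite}(2), or whether Theorem \ref{Finite}(3) holds for every $s$.

Like Wu \cite{Wu}, Selick--Wu \cite{SW}, Beben--Wu \cite{BW} and Huang--Wu \cite{HW}, we split $\Sigma X^{\wedge k}$ by idempotents of the symmetric group, and map the pieces to $\Sigma X$ by Whitehead products. Our main idea is to choose the piece belonging to a very large simple module, without trying to identify it. Size alone forces this piece to occur many times, to be invisible on the later pages of the Bockstein spectral sequence, and to have its cells in a narrow band of dimensions. Classical torsion elements in spheres and Moore spaces then survive in it.

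Section \ref{Apps} gives examples. Sections \ref{Prelim}, \ref{Reps} and \ref{Retracts} set up tools shared by all of the proofs. Sections \ref{Classes}, \ref{Free} and \ref{Proof1} establish Theorem \ref{Finite}. The other three theorems are proved in Section \ref{Proof2}, which can be read directly after Section \ref{Retracts}.

\section{Applications}\label{Apps}

\subsection{Finite complexes}

\begin{example}
If $X$ is connected and finite and $\Sigma X$ is rationally hyperbolic, then $\dim\rH_*(X;\Q)\ge2$. By Theorem \ref{Finite}, $\Sigma X$ is $\Z/p$-hyperbolic for every prime $p$.
\end{example}

\begin{example}
Suppose also that $H_*(X;\Z)$ is torsion-free. For all but finitely many $p$, the space $\Sigma X$ is $p$-locally a wedge of at least two spheres \cite[Lemma 5.1]{HT}, and so is $\Z/p^s$-hyperbolic for all $s$ \cite{BoyK}. Applying Theorem \ref{Finite}(3) at the remaining primes, we find that $\Sigma X$ is $\Z/q$-hyperbolic for all but finitely many prime powers $q$. This covers the Grassmannian of $k$-planes in $\mathbb C^n$ for $n\ge3$ and $0<k<n$, whose suspension was shown to be $p$-hyperbolic for odd $p$ in \cite{BoyK}.
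\end{example}

\subsection{Eilenberg--MacLane spaces}

\begin{example}
The homology of a finite group $G$ has $p$-torsion for every prime $p$ dividing $|G|$ \cite{Swa}. By Theorem \ref{Homology}, $\Sigma K(G,1)$ is $p$-hyperbolic at all of these primes. The corresponding example in \cite{Boy} treats the odd primes which occur in the lowest nonzero reduced homology group. For $G=\Z/p^r$ we have $\varphi(K(G,1))=2$, so the first $m$ homotopy groups of $\Sigma K(\Z/p^r,1)$ contain $2^{m+o(m)}$ summands $\Z/p^r$.
\end{example}

\begin{example}
The first $p$-torsion in the homology of $K(\Z,3)$ is a copy of $\Z/p$ in degree $2p+1$. It is detected by a Steenrod operation on the fundamental class, so it is not spherical, even stably. Theorem \ref{Homology} still applies, and $\Sigma K(\Z,3)$ is $\Z/p$-hyperbolic for every $p$.
\end{example}

\section{Preliminaries}\label{Prelim}

From now on, homology has coefficients in $\F$ unless others are shown, and $h$ is the mod $p$ Hurewicz map.

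\subsection{Counting summands}

For an abelian group $G$ and $t\ge0$, put $G^{(t)}=pG+\{y\in G\mid p^ty=0\}$.

\begin{lemma}\label{count}
For $t\geq1$ we have $\dim_{\Z/p^t}(G)\ge\dim_{\F}(G^{(t)}/G^{(t-1)})$.
\end{lemma}

\begin{proof}
Take $N$ elements killed by $p^t$ which are independent modulo $G^{(t-1)}$. They define a composite $(\Z/p^t)^N\to G\to G/p^tG$. If it had a kernel, then some combination $y$ of our elements, with coefficients not all divisible by $p$, would satisfy $p^{t-1}y=p^ta$ for some $a\in G$. Then $y=pa+(y-pa)\in G^{(t-1)}$, a contradiction. So the composite is injective. It splits because $\Z/p^t$ is self-injective.
\end{proof}

\subsection{Bocksteins and leading terms}

Let $(E^t(X),\beta^t)$ be the Bockstein spectral sequence with $E^1(X)=\rH_*(X)$. We use the following standard facts; see \cite{NeiBook}.
\begin{itemize}
\item There is a natural isomorphism $E^t(X)\cong p^{t-1}\rH_*(X;\Z/p^t)$. So a map which is injective on $\Z/p^t$-homology is injective on $E^t$.
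\item The Hurewicz map $\pi_i(X)\to E^t_i(X)$ vanishes on $\pi_i(X)^{(t-1)}$.
\item For $X$ of finite type, the rank of $\beta^t$ counts the $\Z/p^t$-summands of $H_*(X;\Z)$.
\item $E^t(X^{\wedge k})\cong E^t(X)^{\otimes k}$, compatibly with permutations, which act with Koszul signs.
\end{itemize}
For connected $X$, the Bott--Samelson theorem identifies $H_*(\Omega\Sigma X)$ with the tensor algebra $T(\rH_*(X))$. The Bocksteins are derivations, so induction on $t$ gives $\F\oplus E^t(\Omega\Sigma X)\cong T(E^t(X))$. We suppress suspension isomorphisms from the notation.

\begin{lemma}\label{leading}
Let $f:\Sigma A\to\Sigma X$ be a map, with $A$ and $X$ connected. For $y_1,\dots,y_j\in E^t(A)$ we have
$$(\Omega f)_*(y_1\cdots y_j)=f_*(y_1)\cdots f_*(y_j)+\text{longer words}.$$
In particular, if $f$ is injective on $E^t$, then so is $\Omega f$.
\end{lemma}

\begin{proof}
The homology suspension is natural, is the identity on words of length one, and kills products. This gives the case $j=1$, and the general case follows because $(\Omega f)_*$ is multiplicative. For injectivity, look at the shortest nonzero component of an element. (A similar argument appears in \cite[Section 10]{Boy}.)
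\end{proof}

We will also use the splitting \cite[Proposition 6.2.2]{NeiBook}
\begin{equation}\label{smash}
P^a(p^r)\wedge P^b(p^r)\simeq P^{a+b}(p^r)\vee P^{a+b-1}(p^r)\qquad(p^r\ne2,\ a\ge3,\ b\ge2).
\end{equation}

\section{Modules over the symmetric groups}\label{Reps}

This section finds large simple modules in tensor powers, and shows that they meet the Lie elements substantially. We use \cite{JK} as a general reference. Simple $\F S_k$-modules are absolutely simple. If no hook length of a partition $\lambda$ is divisible by $p$, then $\lambda$ is a \emph{$p$-core}, and its Specht module over $\F$ is simple and projective.

\subsection{Large composition factors}

The partitions in the next lemma are those of J.~Smith's construction \cite[Appendix C]{Rav}.

\begin{lemma}\label{staircase}
The partition $\lambda=((p-1)N,(p-1)(N-1),\dots,p-1)$ of $l=(p-1)N(N+1)/2$ is a $p$-core, and its Specht module has dimension at least $(N/11)^l$.
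\end{lemma}

\begin{proof}
A box with leg length $q$ has arm length between $(p-1)q$ and $(p-1)q+p-2$. Its hook length therefore lies strictly between $pq$ and $p(q+1)\le pN$. By the hook formula, the dimension is at least $l!/(pN)^l\ge(l/\mathrm{e}pN)^l\ge(N/4\mathrm{e})^l$, and $4\mathrm e<11$.
\end{proof}

Let $V$ be a finite-dimensional $\F$-vector space, graded in positive degrees, with $\dim V\ge2$. Let $\varphi>1$ be the solution of $\sum_i\dim V_i\,\varphi^{-i}=1$. Part (1) below is a form of a theorem of Coulembier, Ostrik and Tubbenhauer \cite{COT}. We also need control of degrees, so we prove both parts directly.

\begin{proposition}\label{large}\leavevmode
\begin{enumerate}
\item If $1<x<\dim V$, then for all large $k$ the $S_k$-module $V^{\otimes k}$ has a composition factor of dimension at least $x^k$.
\item If $1<x<\varphi$, then there is $c>0$ such that, for all large $k$, some $(V^{\otimes k})_i$ with $i\le ck$ has a composition factor of dimension at least $x^{ck}$.
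\end{enumerate}
\end{proposition}

\begin{proof}
Fix a nonzero homogeneous piece $U=(V^{\otimes j})_d$, let $N=\dim U$, and take $\lambda$ and $l$ from Lemma \ref{staircase}. Since $\lambda$ has $N$ rows, $U^{\otimes l}$ contains the permutation module of $\lambda$, twisted by the sign if $d$ is odd. It therefore contains an absolutely simple $S_l$-module of dimension at least $(N/11)^l$.

Write $k=ajl+b$ with $0\le b<jl$, and pick a nonzero homogeneous $v\in V^{\otimes b}$. The subgroup $(S_l)^a\subset S_k$, permuting blocks of $j$ letters, preserves $U^{\otimes al}\otimes v$. By taking an outer tensor product, we find in it a simple $(S_l)^a$-module of dimension at least $(N/11)^{al}$. This module occurs in the restriction of some $S_k$-composition factor of the same graded piece of $V^{\otimes k}$. Hence there is $C$, independent of $k$, such that $V^{\otimes k}$ has a composition factor
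$$\text{in degree at most } dk/j+C,\quad\text{of dimension at least } C^{-1}(N/11)^{k/j}.$$

Let $\tau$ be the top degree of $V$, so that $V^{\otimes j}$ has at most $j\tau$ nonzero graded pieces. For (1), choose $d$ with $N\ge(\dim V)^j/j\tau$. Then $(N/11)^{1/j}>x$ if $j$ is large.

For (2), note that $\sum_d\dim(V^{\otimes j})_d\,\varphi^{-d}=1$. So we may choose $d\ge j$ with $N\ge\varphi^d/j\tau$. If $j$ is large, then $N/11>x^d$. Any $c>d/j$ with $x^c<(N/11)^{1/j}$ now has the required property.
\end{proof}

\subsection{Lie elements}

Let $\omega\in\Z S_k$ be the Dynkin--Specht--Wever element, which acts by
$$\omega(v_1\otimes\dots\otimes v_k)=[\dots[[v_1,v_2],v_3],\dots,v_k].$$
It satisfies $\omega^2=k\omega$. Klyachko \cite{Kly} showed that $\omega\,\mathbb CS_k$ is isomorphic to the representation induced from any faithful linear character of the subgroup generated by a $k$-cycle.

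\begin{lemma}\label{lie}
Let $k\ge5$ be a prime other than $p$, and let $D$ be a simple $\F S_k$-module with $\dim D>1$. Then $\dim\omega D\ge(\dim D)/2k$.
\end{lemma}

\begin{proof}
Let $\sigma=(1\,2\,\cdots\,k)$ and $\varepsilon=1-\frac1k\sum_{i=0}^{k-1}\sigma^i$. Both $\varepsilon$ and $\omega/k$ are idempotents over the $p$-adic integers $\Z_p$. All nontrivial linear characters of $\langle\sigma\rangle$ are faithful, so the projective modules $\varepsilon\Z_pS_k$ and $(\omega\Z_pS_k)^{\oplus(k-1)}$ have the same character. They are therefore isomorphic. Tensoring over $\Z_pS_k$ with $D$ gives
$$(k-1)\dim\omega D=\dim D-\dim D^\sigma.$$
Put $\sigma'=(1\,2)\sigma(1\,2)$. Since $\sigma'\sigma^{-1}=(1\,2)(2\,3)$, the elements $\sigma$ and $\sigma'$ generate $A_k$. The submodule $D^{A_k}$ is zero, because $D$ is simple and $\dim D>1$. Thus $D^\sigma$ and $D^{\sigma'}$ have equal dimension and meet trivially, so $\dim D^\sigma\le\frac12\dim D$.
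\end{proof}

\section{Retracts of looped suspensions}\label{Retracts}

Here we realize the algebra of Section \ref{Reps} by maps. Let $X$ be a connected $CW$-complex and let $V=\rH_*(X)$. Suspensions and their loop spaces are localized at $p$ from here to the end of Section \ref{Proof1}.

\subsection{Summands of smash powers}

Using the suspension coordinate to add permutations, we realize each element of $\Z_{(p)}S_k$ by a self-map of $\Sigma X^{\wedge k}$ which has the corresponding effect on homology. For an idempotent $e$, let $Z_e$ be the mapping telescope. The map $\Sigma X^{\wedge k}\to Z_e\vee Z_{1-e}$ is a homology isomorphism, hence an equivalence. So $Z_e$ is a retract whose homology is the image of $e$.

Every idempotent of $\F S_k$ lifts to $\Z_{(p)}S_k$. Indeed, it lifts to $\Z_pS_k$. Since $\Q S_k$ is a product of matrix algebras over $\Q$, its idempotents are dense among those of $\Q_pS_k$, and a close enough approximation is the lift we want.

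\begin{lemma}\label{pieces}
Let $X$ be finite, and let $k$ and $D$ be as in Lemma \ref{lie}. There are a retract $Z$ of $\Sigma X^{\wedge k}$, an integer $\nu\ge(\dim D)/2k$, and maps
$$Z^{\vee\nu}\xrightarrow{f}\Sigma X^{\wedge k}\xrightarrow{g}Z^{\vee\nu}$$
such that
\begin{enumerate}
\item $\dim E^t_{i+1}(Z)$ is the multiplicity of $D$ as a composition factor of $(E^t(X)^{\otimes k})_i$, and
\item $g_*\,\omega\,f_*$ is multiplication by $k$ on $\rH_*(Z^{\vee\nu})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda=\F S_k$, let $e\in\Lambda$ be a primitive idempotent with $eD\ne0$, and let $Z$ be the telescope of a lift of $e$. For a finite $\Lambda$-module $M$, the dimension of $eM$ is the multiplicity of $D$ in $M$. This gives (1).

The projective module $\omega\Lambda$ has $\nu=\dim\omega D$ summands isomorphic to $e\Lambda$. Their inclusions and projections are given by elements $a_i\in\omega\Lambda e$ and $b_i\in e\Lambda\omega$ with $b_ia_j=\delta_{ij}e$. Define $f$ on the $i$-th copy of $Z$ to be the inclusion followed by a realization of $a_i$. Define $g$ to be the sum over $i$ of a realization of $b_i$ followed by the retraction onto the $i$-th copy of $Z$. Then (2) holds because $b_i\omega a_j=k\delta_{ij}e$. The bound on $\nu$ is Lemma \ref{lie}.
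\end{proof}

Property (2) is preserved if $Z^{\vee\nu}$ is replaced by a retract, and $f$ and $g$ are composed with the inclusion and the retraction.

\subsection{Whitehead products and James--Hopf maps}

The two calculations in this subsection are versions of results of Wu \cite{Wu}; see also \cite{SW}. We prove them in the form we need, which allows $X$ to have a nontrivial diagonal.

Let $w:\Sigma X^{\wedge k}\to\Sigma X$ be adjoint to the left-normed $k$-fold Samelson product of the unit $X\to\Omega\Sigma X$.

\begin{lemma}\label{samelson}
Let $B$ be connected, let $f:\Sigma B\to\Sigma X^{\wedge k}$ be a map, and let $y_1,\dots,y_j\in\rH_*(B)$. Then
$$(\Omega(wf))_*(y_1\cdots y_j)=(\omega f_*y_1)\cdots(\omega f_*y_j)+\text{longer words}.$$
\end{lemma}

\begin{proof}
The word-length filtration of $H_*(\Omega\Sigma X)$ is the filtration by powers of the augmentation ideal. It is preserved by the product, coproduct and antipode, and hence by the group commutator map. The associated graded Hopf algebra is $T(V)$ with $V$ primitive, and on a pair of primitives the group commutator induces the graded commutator. By induction on $k$, we get $(\Omega w)_*(v)=\omega v+\text{longer words}$ for $v\in V^{\otimes k}$. Now use multiplicativity and Lemma \ref{leading}.
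\end{proof}

Let $\Gamma:\Omega\Sigma X\to\Omega\Sigma X^{\wedge k}$ be the James--Hopf map. On James constructions it is given by
$$\Gamma(x_1\cdots x_n)=\prod_{i_1<\dots<i_k}x_{i_1}\wedge\dots\wedge x_{i_k},$$
with factors ordered by comparing $i_k$ first, then $i_{k-1}$, and so on. We regard $T(V^{\otimes k})$ as a subalgebra of $T(V)$, so that length counts letters from $V$.

\begin{lemma}\label{hopf}
The map $\Gamma_*$ does not decrease length. For $\ell_1,\dots,\ell_j\in\omega V^{\otimes k}$ we have
$$\Gamma_*(\ell_1\cdots\ell_j)=\ell_1\cdots\ell_j+\text{longer words}.$$
\end{lemma}

\begin{proof}
On $X^n$, the map $\Gamma$ is a composite of iterated diagonals, a permutation, quotient maps $X^k\to X^{\wedge k}$, and multiplication. The iterated diagonal of $v\in V$ is the sum of the terms $1\otimes\dots\otimes v\otimes\dots\otimes1$, plus terms with at least two factors in $V$. The quotient map kills a tensor which has some factors equal to $1$ and others in $V$. Thus $\Gamma_*(v_1\cdots v_n)$ has no terms of length less than $n$. Its component of length $n$ is a sum over the partitions of $\{1,\dots,n\}$ into blocks of size $k$. Each partition contributes the rearrangement, with Koszul sign, in which each block is increasing and the blocks are ordered by their largest elements.

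Take $n=jk$, and let $I_1,\dots,I_j$ be the intervals occupied by $\ell_1,\dots,\ell_j$. The partition into these intervals contributes $\ell_1\cdots\ell_j$. For any other partition, let $I_i$ be the first interval which is not a block. At least two blocks meet $I_i$. None of them meets an earlier interval, so each has its largest element beyond $I_i$.

Group together the partitions which have the same $i$ and the same restriction to the complement of $I_i$. Within a group, the order of the blocks is fixed, as is the number of elements that each block takes from $I_i$. The sum over the group is therefore obtained by applying to $\ell_i$ a component of the iterated unshuffle coproduct with at least two nonempty parts, and then applying a fixed permutation. Lie elements are primitive for the unshuffle coproduct, so this sum is zero.
\end{proof}

\subsection{A narrow retract}

\begin{proposition}\label{narrow}
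Let $X$ be finite with $\dim V\ge2$. There are $d\ge3$ and a finite $p$-local suspension $W$, with $\rH_d(W)\ne0$ and with all cells other than the basepoint in dimensions from $d$ to $3d/2$, such that $\Omega\Sigma(W\vee W)$ is a retract of $\Omega\Sigma X$.

If $H_*(X;\Z)$ has no $p$-torsion, then $H_*(W;\Z)$ is torsion-free. If it has least exponent $r$, then $\rH_*(W;\Z)$ is a free $\Z/p^r$-module.
\end{proposition}

\begin{proof}
Let $\delta$ be the mean degree of a homogeneous basis of $V$. By Hoeffding's inequality, the proportion of words of length $k$ in this basis whose degree is outside $[\frac45k\delta,\frac65k\delta]$ decays exponentially in $k$. So there is $x$ with $\dim V-1<x<\dim V$ such that, for large $k$, there are fewer than $x^k$ such words.

Take a large prime $k$, and use Proposition \ref{large}(1) to choose a composition factor $D$ of $V^{\otimes k}$ with $\dim D\ge x^k\ge4k$. Apply Lemma \ref{pieces}; then $\nu\ge2$. The module $D$ is too large to occur outside the stated range of degrees. If $d$ is the least degree in which it occurs, then $\rH_*(Z)$ lies in degrees from $d+1$ to $3d/2+1$. Since $d$ is large, the Freudenthal theorem applied to a minimal cell structure gives $Z\simeq\Sigma W$, where $W$ is a suspension with cells in the required dimensions.

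If $H_*(X;\Z)$ has no $p$-torsion, then the same holds for $\Sigma X^{\wedge k}$ and for its retract $Z$. If it has least exponent $r$, then $E^r(X)=V$ and $\dim E^{r+1}(X)\le\dim V-2$. So $D$ is too large to occur in $E^{r+1}(X)^{\otimes k}$. Hence $E^r(W)=E^1(W)$ and $E^{r+1}(W)=0$, which means that $\rH_*(W;\Z)$ is free over $\Z/p^r$.

Restrict $f$ and $g$ to two copies of $Z$, and form the composite
$$\Omega\Sigma(W\vee W)\xrightarrow{\Omega(wf)}\Omega\Sigma X\xrightarrow{\Gamma}\Omega\Sigma X^{\wedge k}\xrightarrow{\Omega g}\Omega\Sigma(W\vee W).$$
By Lemmas \ref{samelson}, \ref{hopf}, \ref{leading} and \ref{pieces}(2), it sends a word $y_1\cdots y_j$ to $k^jy_1\cdots y_j$ plus longer words. It is thus a mod $p$ homology isomorphism of simply connected $p$-local spaces of finite type, and so an equivalence.
\end{proof}

\section{Classes in the homotopy groups of narrow complexes}\label{Classes}

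We now find summands of orders $p$ and $p^{r+1}$. Throughout this section $n\ge3$ satisfies $n\equiv1\pmod p$, and $B$ is a finite $p$-local suspension which is $(2n-3)$-connected, has dimension at most $3n-3$, and has $H_{2n-2}(B)\ne0$.

Write $\mathcal P^i$ for the Steenrod powers, with $\mathcal P^i=\Sq^{2i}$ if $p=2$. The Adem relations give
\begin{equation}\label{adem}
\mathcal P^n=\mathcal P^1b,\qquad\text{where } b=\begin{cases}\mathcal P^{n-1}&p\text{ odd},\\ \Sq^{2n-2}+\Sq^{2n-3}\Sq^1&p=2.\end{cases}
\end{equation}

\subsection{Summands of order $p$}

We detect the first element in the kernel of the double suspension on a bottom cell. The method adapts Brown and Peterson's detection of Whitehead squares by secondary operations \cite{BP}.

\begin{proposition}\label{orderp}
The group $\pi_{2np-3}(\Sigma B)$ has a $\Z/p$-summand.
\end{proposition}

\begin{proof}
Let $R_m$ be the fibre of $b:K(\Z/p,m)\to K(\Z/p,m+2(n-1)(p-1))$, so that $\Omega R_{m+1}\simeq R_m$. The homotopy groups of $R=R_{2n-1}$ lie in degrees $2n-1$ and $2np-2p\le2np-4$.

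Put $Y=\Sigma B$. Choose $i:S^{2n-1}\to Y$ and $u\in H^{2n-1}(Y)$ with $i^*u\ne0$. Since $\dim Y\le3n-2<4n-3$, we have $bu=0$. So $u$ lifts to a map $Y\to R$, which we treat as an inclusion. The composite $S^{2n-1}\to R$ has a double adjoint $\alpha:S^{2n+1}\to R_{2n+1}$, and $\Omega^2\alpha$ gives a map of pairs
$$(\Omega^2S^{2n+1},S^{2n-1})\longrightarrow(R,Y).$$
By the classical calculation of $H_*(\Omega^2S^{2n+1})$, the pair on the left is $p$-locally $(2np-3)$-connected, with $\pi_{2np-2}\cong H_{2np-2}(\,\cdot\,;\Z_{(p)})\cong\Z/p$.

We claim that $\Omega^2\alpha$ is nonzero on $H^{2np-2}$. Compare the cohomology Serre spectral sequences of the path fibrations along $\Omega\alpha:\Omega S^{2n+1}\to R_{2n}$. Let $x\in H^{2n}(R_{2n})$ be the fundamental class, and let $y\in H^{2n-1}(R)$ transgress to $x$. By \eqref{adem}, $x^p=\mathcal P^1bx=0$. So $x^{p-1}\otimes y$ is a permanent cycle, and it must be hit by a differential $d_q$ with $q\le2n(p-1)$. Its image in the spectral sequence over $\Omega S^{2n+1}$ is nonzero at $E_2$, because $H^*(\Omega S^{2n+1})$ is a divided power algebra. The image is still nonzero on page $2n(p-1)$, because $H^j(\Omega^2S^{2n+1})=0$ for $2n-1<j<2np-2$. Therefore $x^{p-1}\otimes y=d_{2n(p-1)}(\phi)$ for some $\phi\in H^{2np-2}(R)$, and $(\Omega^2\alpha)^*\phi\ne0$. This proves the claim.

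Since $H_{2np-2}(Y)=0$, our map of pairs is nonzero on $H_{2np-2}$. Hence $\pi_{2np-2}(R,Y)$ contains an element killed by $p$ whose mod $p$ Hurewicz image is nonzero. Such an element generates a $\Z/p$-summand. Finally, $\pi_{2np-2}(R,Y)\cong\pi_{2np-3}(Y)$, because $\pi_{2np-2}(R)=\pi_{2np-3}(R)=0$.
\end{proof}

\subsection{Summands of order $p^{r+1}$}

For $q\ge3$, the algebra $H_*(\Omega P^{q+1}(p^r))=T(u,v)$ is primitively generated, with $|u|=q-1$, $|v|=q$ and $\beta^rv=u$. We need two known results.

\begin{theorem}[{\cite{CMN}; \cite{Nei3} for $p=3$}]\label{cmn}
Let $p$ be odd, and let $F$ be the fibre of the pinch map $P^{2n+1}(p^r)\to S^{2n+1}$. Then $H_*(\Omega F)\to T(u,v)$ is injective, with image the enveloping algebra of the kernel $L^0$ of the map of graded Lie algebras $L(u,v)\to\langle v\rangle$. The fibre $S^{2np-1}\{p^{r+1}\}$ of the degree $p^{r+1}$ map on $S^{2np-1}$ is a $p$-local retract of $\Omega F$. \qed
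\end{theorem}

\begin{theorem}[{\cite[Section 21]{Coh}; see also \cite[Section 4.2]{HW}}]\label{cohen}
Let $r\ge2$, and suppose that the Whitehead square on $S^{2n-1}$ is not divisible by $2$. Then $\pi_{4n-3}(\Omega P^{2n}(2^r))$ contains an element of order $2^{r+1}$ with Hurewicz image $[u,v]$. \qed
\end{theorem}

The hypothesis on the Whitehead square holds for odd $n\geq3$. This is classical, and it also follows from the proof of Proposition \ref{orderp} with $B=S^{2n-2}$. We now carry the arguments of \cite{CMN,Coh} over to $\Sigma B$.

\begin{proposition}\label{higher}
Let $p^r\ne2$, and suppose that $\rH_*(B;\Z)$ is free over $\Z/p^r$. Put $q=2n$ if $p$ is odd, and $q=2n-1$ if $p=2$. If some map $f:P^q(p^r)\to B$ is injective on homology, then $\pi_j(\Sigma B)$ has a $\Z/p^{r+1}$-summand for some $j<2np$.
\end{proposition}

\begin{proof}
We first choose $\alpha\in\pi_i(\Omega P^{q+1}(p^r))$ with $p^{r+1}\alpha=0$. For $p$ odd, take $i=2np-2$, and let $\alpha$ be the image of a generator of the bottom homotopy group of $S^{2np-1}\{p^{r+1}\}$. For $p=2$, take $i=4n-3$ and the element of Theorem \ref{cohen}.

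Let $U=\rH_*(B)=E^r(B)$, with differential $\beta^r$. The acyclic complex $\langle u,v\rangle$ embeds in $U$ by $f_*$, so there is a chain retraction $\rho:U\to\langle u,v\rangle$. As $B$ is a suspension, $U$ is primitive in $H_*(\Omega\Sigma B)$. So $\rho$ extends to a map of differential Hopf algebras $\rho:T(U)\to T(u,v)$ which is left inverse to $(\Omega\Sigma f)_*$.

Suppose that $\pi_i(\Omega\Sigma B)$ has no $\Z/p^{r+1}$-summand. By Lemma \ref{count}, the image of $\alpha$ is congruent modulo $p$ to an element killed by $p^r$. Extend that element to a map $\zeta:P^{i+1}(p^r)\to\Omega\Sigma B$. The top cell gives a primitive $z\in T(U)$ with $\beta^rz=(\Omega\Sigma f)_*h(\alpha)$. Thus $\rho(z)$ is primitive, and
$$\beta^r\rho(z)=h(\alpha).$$

Let $p$ be odd. Primitives of odd degree in $T(u,v)$ lie in $L(u,v)$, hence in $L^0$. By the injectivity in Theorem \ref{cmn}, the Bocksteins below $\beta^r$ vanish on $\Omega F$, and the displayed equation holds in $E^r(\Omega F)$. So the bottom class of the retract $S^{2np-1}\{p^{r+1}\}$ is a $\beta^r$-boundary. This is impossible, since the bottom integral homology group of that space is $\Z/p^{r+1}$.

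Let $p=2$. Then $\rho(z)$ is nonzero of degree $4n-2$, so $\rho(z)=v^2$. Let $\xi\in H^{2n-1}(B)$ be the $v$-coordinate of $\rho$. Then $\xi\otimes\xi$ is nonzero on the length two component of $z$. Let
$$C=\Sigma B\cup e^{4n-1}\cup e^{4n}$$
be the cofibre of the adjoint of $\zeta$. The reduced diagonal of $C$ factors through the suspended second James--Hopf invariant of the attaching map \cite{BSt}, and on the top cell this invariant is the length two component of $z$. So the class $\bar\xi\in H^{2n}(C)$ corresponding to $\xi$ has nonzero square. But \eqref{adem} gives $\bar\xi^2=\Sq^2b\bar\xi$, and $b\bar\xi\in H^{4n-2}(C)=0$. This is again a contradiction.
\end{proof}

\section{The torsion-free case}\label{Free}

For Theorem \ref{Finite}(3) we use stable classes. We show that smash powers of a torsion-free complex have retracts drawn from finitely many stable types, and that each type has summands of all large orders. Retracts of smash powers with a fixed stable type were used, for complexes of small rank, in \cite{BW,CW,HW}.

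\subsection{Retracts of bounded size}

\begin{proposition}\label{bounded}
Let $W$ be a connected finite $p$-local suspension whose reduced integral homology is nonzero and torsion-free. There are an increasing sequence $(k_a)$ with bounded gaps, and rationally nontrivial retracts $Z_a$ of $\Sigma W^{\wedge k_a}$, such that the spectra $\Sigma^\infty Z_a$ have only finitely many homotopy types up to suspension.
\end{proposition}

\begin{proof}
Suppose that $\rH_*(W;\Q)$ has a basis with $m$ elements of even degree and $n$ of odd degree. Replacing $W$ by $W\wedge W$, we may assume that $m\ge1$. Let $x_1,\dots,x_m$ and $y_1,\dots,y_n$ be the monomials $t^{\deg}$ of these elements. Call a partition \emph{admissible} if each of its boxes lies in the first $m$ rows or the first $n$ columns. We use two facts.

\begin{enumerate}
\item[(i)] \cite{BR} If $e\Q S_k$ has character $\sum c_\lambda\chi^\lambda$, then $e\rH_*(W;\Q)^{\otimes k}$ has Poincar\'e polynomial $\sum c_\lambda HS_\lambda(x;y)$. The hook Schur function $HS_\lambda$ vanishes unless $\lambda$ is admissible. If $\lambda$ is admissible and contains the $m\times n$ rectangle, then
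$$HS_\lambda(x;y)=s_\alpha(x)\,s_\beta(y)\prod_{i,j}(x_i+y_j),$$
where $\alpha$ is the part of $\lambda$ to the right of the rectangle and $\beta$ is the transpose of the part below it.
\item[(ii)] \cite[Sections 8.3 and 11.2]{Kle} The \emph{residue} of the box in row $i$ and column $j$ is $j-i$ modulo $p$. Fix a residue and an integer $q\geq1$. The divided power induction operator sends $\chi^\lambda$ to the sum of the $\chi^\mu$ for which $\mu$ is obtained from $\lambda$ by adding $q$ boxes of that residue. It takes characters of projective $\Z_pS_k$-modules to characters of projective $\Z_pS_{k+q}$-modules.
\end{enumerate}

For $a,b\ge0$, let $\lambda(a,b)$ be the admissible partition in which
\begin{align*}
\text{row $i$ has length }&\ n+a+(p-1)(m-i)&&(1\le i\le m),\\
\text{column $j$ has length }&\ m+b+(p-1)(n-j)&&(1\le j\le n).
\end{align*}
Call $(a,b)$ \emph{good} if some projective character is the sum of $\chi^{\lambda(a,b)}$ and characters of inadmissible partitions. In $\lambda(0,0)$, the box $(i,j)$ of the rectangle has hook length $p(m-i)+p(n-j)+1$. The other boxes form a staircase as in Lemma \ref{staircase} and the transpose of another. So $\lambda(0,0)$ is a $p$-core, and $(0,0)$ is good.

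The boxes which can be added to $\lambda(a,b)$ without losing admissibility are one at the end of each of the first $m$ rows, all of residue $n-m+a+1$, and one at the end of each of the first $n$ columns, all of residue $n-m-b-1$. Inadmissible partitions stay inadmissible when boxes are added. Suppose that $(a,b)$ is good, and apply (ii) with the first residue. If the two residues differ, then taking $q=m$ shows that $(a+1,b)$ is good. If they agree, then taking $q=m+n$ shows that $(a+1,b+1)$ is good.

We obtain good pairs $(a,b_a)$ for all $a\ge1$, and the sizes $k_a$ of their partitions increase by at most $m+n$ at each step. In the projective module for $(a,b_a)$, take the indecomposable summand containing $\chi^{\lambda(a,b_a)}$. It is given by an idempotent of $\Z_{(p)}S_{k_a}$, whose telescope we call $Z_a$. The homology of $Z_a$ is torsion-free. By (i), its Poincar\'e polynomial is
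$$t\,(x_1\cdots x_m)^a(y_1\cdots y_n)^{b_a}HS_{\lambda(0,0)}(x;y),$$
which is nonzero and is independent of $a$ up to a power of $t$.

Finally, there are only finitely many finite $p$-local spectra with torsion-free homology and a given Poincar\'e polynomial. Indeed, in a minimal cell structure each attaching map has zero integral Hurewicz image, so it lies in the finite torsion subgroup of a homotopy group of the preceding skeleton.
\end{proof}

\subsection{Stable summands of large order}

The next proposition uses the image of $J$, as does the case of the sphere spectrum in \cite{BoyK}. Let $KO$ be $p$-complete real $K$-theory. Let $\psi=\psi^\ell$, where $\ell=3$ if $p=2$, and $\ell>1$ is a primitive root modulo $p^2$ otherwise. For a finite $p$-local spectrum $Z$, let $LZ$ be the fibre of $\psi-1$ on $KO\wedge Z$. Write $\mathbb S/q$ for the mod $q$ Moore spectrum and $Z/q=Z\wedge\mathbb S/q$. The height one telescope theorem of Mahowald and Miller (see \cite[Section 4]{Bou}) says that $Z\to LZ$ induces an isomorphism
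\begin{equation}\label{telescope}
v^{-1}\pi_*(Z/p^s)\cong\pi_*(LZ/p^s),
\end{equation}
where $v$ is a $v_1$ self-map of $\mathbb S/p^s$.

\begin{proposition}\label{stable}
If $Z$ is a rationally nontrivial finite $p$-local spectrum, then $\pi_*(Z)$ has a $\Z/p^s$-summand for all sufficiently large $s$.
\end{proposition}

\begin{proof}
We first reduce to $LZ$. Let $\Theta$ be the composite $\mathbb S/p^s\to\Sigma\mathbb S\xrightarrow{p^{s-1}}\Sigma\mathbb S\to\Sigma\mathbb S/p^s$. For a spectrum $F$, the map $\Theta$ is nonzero on $\pi_*(F/p^s)$ exactly when some $y\in\pi_*(F)$ has $p^sy=0$ and $p^{s-1}y\notin p^s\pi_*(F)$. By Lemma \ref{count}, this happens exactly when $\pi_*(F)$ has a $\Z/p^s$-summand. Some power of $v$ commutes with $\Theta$ \cite{HS}. So by \eqref{telescope}, it is enough to find a $\Z/p^s$-summand in $\pi_*(LZ)$.

After suspending, assume that $H_0(Z;\Q)\ne0$, and put $M=KO_0(Z)$. On $KO_i(Z)\otimes\Q$, the operator $\psi$ is diagonalizable, and its eigenvalues are integer powers of $\ell$. The projection $\Pi$ of $M\otimes\Q$ onto the eigenspace for $1$ is nonzero. Let $q$ be a power of $p$ which kills the torsion in $M$ and in $KO_{-1}(Z)$.

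For large $u$, put $N=8(p-1)p^u$, $\lambda=\ell^{N/2}$, $\theta=\lambda\psi-1$ and $G=\pi_{N-1}(LZ)$. The $p$-adic valuation of $\lambda-1$ is $u$ plus a constant. Bott periodicity gives an exact sequence
$$M\xrightarrow{\theta}M\xrightarrow{\partial}G\longrightarrow KO_{-1}(Z)\xrightarrow{\theta}KO_{-1}(Z).$$
Both maps $\theta$ are rational isomorphisms once $u$ is large. So $G$ is finite, $qG\subset\partial M$, and $qG\cong M'/\theta M$, where $M'=\partial^{-1}(qG)$.

An element of $M$ lies in $M'$ exactly when its reduction in $KO_0(Z/q)$ lies in the image of $\theta$. That group is killed by $q^2$, so $M'$ is independent of $u$ for large $u$. So is $M''=\{y\in M\mid\theta y\in qM\}$. Both contain $qM$, so their images $\overline{M'}$ and $\overline{M''}$ in $M\otimes\Q$ are lattices. For $p^e\ge q$ we have
$$p^eM'\subset\theta M\iff p^e\theta^{-1}(\overline{M'})\subset\overline{M''}.$$
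Indeed, if $p^ex=\theta y$, then $y\in M''$. Conversely, if $y\in M''$ and $p^ex-\theta y$ is torsion, then this difference is zero, because it lies in the torsion-free module $qM$.

As $u\to\infty$, the operator $(\lambda-1)\theta^{-1}$ converges $p$-adically to $\Pi\ne0$. Its valuation with respect to the fixed lattice $\mathrm{Hom}(\overline{M'},\overline{M''})$ is therefore eventually constant. It follows that there is an integer $c$ such that $G$ has exponent exactly $p^{u+c}$ for all large $u$. A finite abelian group of this exponent has a $\Z/p^{u+c}$-summand.
\end{proof}

\section{Proof of Theorem \ref{Finite}}\label{Proof1}

It remains to multiply the summands that we have found. As in \cite{HW,Boy}, the Hilton--Milnor theorem does this.

\begin{proof}[Proof of Theorem \ref{Finite}]
Take $W$ and $d$ from Proposition \ref{narrow}. By the Hilton--Milnor theorem and the Witt formula, $\Omega\Sigma(W\vee W)$ is a weak product in which the number of factors $\Omega\Sigma W^{\wedge k}$ is asymptotic to $2^k/k$. So $\Sigma X$ is $\Z/p^s$-hyperbolic provided that the following holds.
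\begin{itemize}
\item[$(*)$] There is a constant $C$ such that $\bigoplus_{i\le Ck}\pi_i(\Sigma W^{\wedge k})$ has a $\Z/p^s$-summand for all $k$ in some infinite set with bounded gaps.
\end{itemize}

Let $k$ be a positive multiple of $2p$, and write $kd=2n-2$. Then $n\equiv1\pmod p$, and $B=W^{\wedge k}$ satisfies the standing hypotheses of Section \ref{Classes}. Since $2np=p(kd+2)$, Proposition \ref{orderp} gives $(*)$ for $s=1$. This proves (1).

In case (2), the reduced integral homology of $W$, and hence of $B$, is free over $\Z/p^r$. The Hurewicz theorem gives $(*)$ for $s=r$. A generator of a $\Z/p^r$-summand of $\pi_d(W)$ extends to a map $P^{d+1}(p^r)\to W$, which is injective on homology by naturality of $\beta^r$. Its $k$-th smash power is also injective on homology. If $p^r\ne2$, then by \eqref{smash} the domain of this smash power has both $P^{2n-1}(p^r)$ and $P^{2n}(p^r)$ as wedge summands. Proposition \ref{higher} now gives $(*)$ for $s=r+1$.

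In case (3), take the retracts $Z_a$ of Proposition \ref{bounded}, and apply Proposition \ref{stable} to each of their finitely many stable types. We obtain $s_0$ such that, for each $s\ge s_0$, there is $j$ with the following property: every $Z_a$ has a $\Z/p^s$-summand in a stable homotopy group at most $j$ degrees above its bottom cell. That cell has dimension between $k_ad+1$ and $\frac32k_ad+1$. So for large $a$ the summand is in the stable range, and $(*)$ holds.
\end{proof}

\section{Proof of Theorems \ref{Homology}, \ref{Maps} and \ref{Moore}}\label{Proof2}

For the exact growth rates we use Proposition \ref{large}(2), together with the following observation. Suppose that $a_m$ is nondecreasing, that $x>1$, and that for constants $c>0$ and $C$ we have
\begin{equation}\label{primes}
a_m\ge x^{ck}/2k\quad\text{whenever $k$ is a sufficiently large prime and } m\ge ck+C.
\end{equation}
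Then $\liminf_m(\ln a_m)/m\ge\ln x$, because the ratio of consecutive primes tends to $1$.

\begin{proof}[Proof of Theorem \ref{Maps}]
Under either hypothesis $\Omega\mu$ is injective on $E^s$; in case (2) this uses Lemma \ref{leading}. Let $V=\rH_*(A)$. Then $E^r(A)=V$, so $E^s(\Omega\Sigma A)=\rH_*(\Omega\Sigma A)$.

Since $E^{r+1}(A)$ is strictly smaller than $V$, there is $y$ with $1<y<\varphi(A)$ and $\sum_i\dim E^{r+1}_i(A)\,y^{-i}\le1$. Raising this inequality to the $k$-th power shows that
$$\dim(E^{r+1}(A)^{\otimes k})_i\le y^i\quad\text{for all $i$ and $k$}.$$
Fix $x$ with $y<x<\varphi(A)$. For a large prime $k$, take $c$ and a composition factor $D$ from Proposition \ref{large}(2), and take $Z$, $\nu$ and $f$ from Lemma \ref{pieces}. Let $i\le ck$ be the least degree in which $D$ occurs in $V^{\otimes k}$. Since $\dim D\ge x^{ck}>y^i$, we have $E^{r+1}_{i+1}(Z)=0$. So the bottom homotopy group $\pi_{i+1}(Z)\cong H_{i+1}(Z;\Z)$ is nonzero and is killed by $p^r$.

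Choose $z\in\pi_{i+1}(Z)$ with $h(z)\ne0$. Map its $\nu$ copies by $wf$ and take adjoints. We obtain $\nu$ elements of $\pi_i(\Omega\Sigma A)$ killed by $p^r$; here we use that localization does not change the $p$-torsion. By Lemma \ref{samelson}, the leading terms of their Hurewicz images are the images under $\omega f_*$ of the $\nu$ copies of $h(z)$. These are linearly independent by Lemma \ref{pieces}(2).

Applying $\Omega\mu$ gives $\nu$ elements of $G=\pi_i(\Omega Y)$ which lie in $G^{(r)}$ and have independent images in $E^s(\Omega Y)$. They are therefore independent modulo $G^{(s-1)}$. By Lemma \ref{count},
$$\sum_{t=s}^r\dim_{\Z/p^t}\pi_{i+1}(Y)\ge\dim_{\F}(G^{(r)}/G^{(s-1)})\ge\nu\ge x^{ck}/2k.$$
Thus \eqref{primes} holds for $a_m(Y;\{s,\dots,r\})$. Now let $x$ tend to $\varphi(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Homology}]
We may assume that the attaching maps of $X$ are based. Split the group of cellular $(n+1)$-chains as $\ker\partial\oplus C$. Realize the inclusion of $C$ by a map between wedges of $n$-spheres, compose with the attaching map of the $(n+1)$-cells, and let $A_n$ be the cofibre of the resulting map to the $n$-skeleton. Then $A_n$ is finite and connected, and has no integral homology above degree $n$. The induced map $A_n\to X$ is an integral homology isomorphism through degree $n$. By the universal coefficient theorem, it is injective on $\Z/p^r$-homology. Theorem \ref{Maps}, with $s=r$, gives
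$$\gamma(\Sigma X;\{r\})\ge\ln\varphi(A_n)>0.$$

If $r$ is the least exponent of $H_*(X;\Z)$, then this holds for all large $n$. For $0<x<\varphi(X)$, some partial sum of $\sum_i\dim\rH_i(X)\,x^{-i}$ exceeds $1$, so $\varphi(A_n)>x$ for large $n$. Hence $\gamma(\Sigma X;\{r\})\ge\ln\varphi(X)$, and \eqref{upper} supplies the matching upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Moore}]
Let $A=P^n(p^r)$, so that $\varphi(A)=\varphi$. Let $\mu:\Sigma A\to\Sigma X$ be the given map, and let $\rho:\Sigma^\infty X\to\Sigma^\infty A$ be the desuspension of a stable left inverse. Fix $1<x<\varphi$. For a large prime $k$, apply Proposition \ref{large}(2) and Lemma \ref{pieces} to $A$. The resulting space $Z$ has its bottom homology in a degree $i+1$ with $k\le i\le ck$.

By \eqref{smash}, $\Sigma A^{\wedge k}$ is a wedge of mod $p^r$ Moore spaces. The composite $\Sigma A^{\wedge k}\to Z\to\Sigma A^{\wedge k}$ acts on $H_{i+1}(\,\cdot\,;\Z)$ by a nonzero idempotent matrix over $\Z/p^r$. Some entry of this matrix is a unit, so $P^{i+2}(p^r)$ is a retract of $Z$. Putting $B=P^{i+1}(p^r)^{\vee\nu}$, we get maps $f:\Sigma B\to\Sigma A^{\wedge k}$ and $g:\Sigma A^{\wedge k}\to\Sigma B$ with $g_*\omega f_*=k$.

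Let $\alpha:B\to\Omega\Sigma X$ be adjoint to $\mu wf$, and let $\overline\Gamma$ be adjoint to the James--Hopf map of $X$. By Lemmas \ref{samelson}, \ref{leading} and \ref{hopf}, the stable composite
$$\Sigma B\xrightarrow{\Sigma\alpha}\Sigma\Omega\Sigma X\xrightarrow{\overline\Gamma}\Sigma X^{\wedge k}\xrightarrow{\Sigma\rho^{\wedge k}}\Sigma A^{\wedge k}\xrightarrow{g}\Sigma B$$
induces $g_*\rho_*^{\otimes k}\mu_*^{\otimes k}\omega f_*=k$ on homology. It is therefore an equivalence, and $\alpha$ has a stable left inverse. Consequently, every homotopy group of $B$ in the stable range is a summand of the corresponding homotopy group of $\Omega\Sigma X$.

Let $s\le r$. By \cite[Corollaries 5.5 and 5.6]{Boy}, there is $j$ such that $\pi_{N+j}(P^N(p^r))$ has a $\Z/p^s$-summand for all large $N$. For large $k$, the group $\pi_{i+1+j}(B)$ is thus stable and has at least $\nu\ge x^{ck}/2k$ such summands. So \eqref{primes} holds for $a_m(\Sigma X;\{s\})$, and letting $x$ tend to $\varphi$ gives the lower bound. Taking $\mu$ to be the identity and applying \eqref{upper} gives the stated limit.
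\end{proof}

\end{document}
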